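\documentclass[reqno]{amsart}

\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\Aff{\mathbb{A}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\sO{{\mathscr O}}
\def\fg{{\mathfrak g}}
\def\fb{{\mathfrak b}}
\def\tA{\widetilde{\mathcal A}}
\def\wh{\widetilde{h}}
\def\reg{\mathrm{reg}}
\def\odd{\mathrm{odd}}
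\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Singular intersections of two quadrics]{Singular intersections of two quadrics: modular interpretation, Hitchin morphism and symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti, H\"oring and Liu identified the Lagrangian fibration on the cotangent bundle of a smooth intersection $X$ of two quadrics with a Hitchin morphism. We extend this to every intersection of two quadrics lying on a smooth quadric, and to the varieties of linear spaces in its smooth locus. The Hitchin morphism is a Lagrangian fibration exactly when all quadrics of the pencil have corank at most two. It is flat and surjective exactly when $X$ has isolated singularities. In the latter case the symmetric tensors form a polynomial ring, generated by Hitchin's Hamiltonians and by vector fields, apart from explicit exceptions in dimension two and three.
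\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Newstead \cite{New68}, a smooth intersection of two quadrics in $\PP^5$ parametrises rank two bundles on a curve of genus two, so its cotangent bundle carries Hitchin's integrable system \cite{Hit87}. Beauville, Etesse, H\"oring, Liu and Voisin found an integrable system in every dimension, and Benedetti, H\"oring and Liu explained it by means of a moduli space due to Ramanan \cite{Ram81}:

\begin{theorem}[{\cite{BEHLV}, \cite[Theorems 1.4 and 1.6]{BHL}}]\label{thm.known}
Let $X\subset\PP^{n+2}$ be a smooth intersection of two quadrics of dimension $n\geq 2$.
\begin{enumerate}
\item The algebra $H^0(X,S^\bullet T_X)$ is a polynomial ring in $n$ variables of degree two, and the resulting map $\Phi_X\colon T^*X\to\CC^n$ is a Lagrangian fibration.
\item The variety $X$ is a moduli space of twisted $\Spin$-bundles on a hyperelliptic curve, subject to an invariance condition, and $\Phi_X$ is its Hitchin morphism.
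\end{enumerate}
\end{theorem}

The construction of $\Phi_X$ in \cite[\S\,3]{BEHLV} is local. Each quadric $q_t$ of the pencil defines a quadratic form on $T_xX$, up to a twist. Its adjugate is a quadratic form on $T_x^*X$, and $\Phi_X$ sends a covector to the value of this form, viewed as a polynomial in $t$. Thus $\Phi_X$ is defined over the smooth locus $X_\reg$ of any intersection of two quadrics.

\begin{question}\label{q.main}
For which singular $X$ do the assertions of Theorem \ref{thm.known} remain true?
\end{question}

We answer this question whenever the pencil contains a smooth quadric, and we treat the varieties of linear spaces in $X_\reg$ at the same time. The hypothesis on the pencil is automatic if $X$ has isolated singularities and is not a cone, since by Bertini's theorem the singular points of a general member are singular points of $X$.

\subsection{General background}

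The following notation is used throughout.

\begin{setup}\label{setup}
Let $U$ be a complex vector space of dimension $N=n+3\geq5$ with a non-degenerate symmetric form $q_1$. Let $A$ be a non-scalar self-adjoint endomorphism of $U$, and set
\[
q_2=q_1(A\,\cdot,\cdot),\qquad q_t=tq_1-q_2,\qquad \Delta=\det(t-A),\qquad X=\{q_1=q_2=0\}\subset\PP^{N-1}.
\]
The \emph{corank of the pencil} is the largest corank of its members, that is, the largest number of Jordan blocks of $A$ with the same eigenvalue.

Fix $r\geq1$ with $m\coloneqq N-2r\geq3$. Let $X_r$ be the scheme of $r$-dimensional subspaces $V\subset U$ whose projectivisation lies in $X_\reg$. Thus $X_1=X_\reg$. We set
\[
d=r(m-1),\qquad k=\min(r,\lfloor m/2\rfloor),\qquad \cA=\bigoplus_{i=1}^kH^0(\PP^1,\sO(d_i)),
\]
where $d_i=N-4i$, except that $d_k=r-k$ if $m=2k$.
\end{setup}

One has $\dim\cA=d$ in each of the three possible cases: $k=r<m/2$, or $m=2k+1$, or $m=2k$.

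\subsection{Modular interpretation}

Instead of bundles on the hyperelliptic curve $y^2=\Delta(t)$, which may now be singular or reducible, we use bundles $\cN$ on $\PP^1$ with a symmetric map $q\colon\cN\to\cN^*(1)$. The role of the $\Spin$-structure is played by a \emph{framing}, an isometry between the cokernel of $q$ and that of the pencil (Definition \ref{def.framed}). These objects are the principal bundles under a smooth group scheme on $\PP^1$ with general fibre $\operatorname{O}_m$. A \emph{Higgs field} is a section $\theta$ of $\wedge^2\cN^*\otimes\sO(-1)$, and its characteristic polynomial is
\begin{equation}\label{eq.P}
P(t,\zeta)=\Delta\cdot\det(1+\zeta\, q^{-1}\theta)=\Delta+a_1\zeta^2+a_2\zeta^4+\cdots .
\end{equation}

\begin{theorem}\label{thm.modular}
In Setup \ref{setup} the following holds.
\begin{enumerate}
\item The scheme $X_r$ is smooth of pure dimension $d$, or empty. It is the fine moduli space of framed quadratic bundles $\cN$ of rank $m$ with $H^0(\cN(-1))=0$.
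\item The Kodaira--Spencer map identifies the cotangent space at $\cN$ with the space of Higgs fields. All of them have rank at most $2k$. The Hitchin morphism
\[
h=(a_1,\dots,a_k)\colon T^*X_r\longrightarrow\cA,
\]
where $a_k$ is replaced by $\Pf(\theta)$ if $m=2k$, has Poisson commuting components.
\item For $r=1$ one has $h=\Phi_X$, up to a non-zero constant factor.
\end{enumerate}
\end{theorem}

If $X$ is smooth of odd dimension and $r=1$, then $\cN$ is the bundle $\widetilde N$ from which the orthogonal bundle of \cite[\S\,4.2]{BHL} is built. Theorem \ref{thm.modular} makes no distinction between odd and even dimension.

\subsection{The fibration}

Suppose that the pencil has corank at most two. For every member $q_\lambda$ of corank two, the function $a_1(\lambda)$ is the square of a vector field $\mu_\lambda$. Adjoining these square roots gives a finite cover $\tA\to\cA$ by another affine space, and a lift $\wh\colon T^*X_r\to\tA$. In corank one we have $\wh=h$.

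\begin{theorem}\label{thm.fibration}
In Setup \ref{setup} the following holds.
\begin{enumerate}
\item The morphism $h$ is dominant if and only if the pencil has corank at most two. In this case its general fibres are Lagrangian. Moreover a general fibre of $\wh$ is the complement of a closed subset of codimension $\geq2$ in a connected commutative algebraic group, which is the quotient of a generalised Prym variety by a finite subgroup.
\item The morphism $h$ is surjective if and only if $X$ has isolated singularities. In this case $X_r$ is irreducible, and $h$ and $\wh$ are flat and surjective.
\end{enumerate}
\end{theorem}

\subsection{Symmetric tensors}

The groups in Theorem \ref{thm.fibration} are not compact when $X$ is singular, so they may carry non-constant functions. To decide whether $h$ is still determined by the intrinsic geometry of $X_r$ we need some numerical invariants.

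For an eigenvalue $\lambda$ of $A$, let $e_\lambda\geq e'_\lambda\geq0$ be the sizes of its two largest Jordan blocks. Let $s$ be the number of distinct eigenvalues, and $s_\odd$ the number of those for which $e_\lambda+e'_\lambda$ is odd. Set
\[
D=\sum_\lambda(e_\lambda+e'_\lambda),\qquad c=\max(0,3-s).
\]
We call $X$ \emph{exceptional} if $D+s_\odd\leq6$. In corank at most two we have $D=N$, so the exceptional cases are $(n,s_\odd)=(2,1)$ and $(3,0)$. Both force $r=1$.

\begin{theorem}\label{thm.tensors}
Assume that $X$ has isolated singularities. If $X$ is not exceptional, there are vector fields $\xi_1,\dots,\xi_c$ on $X_r$ such that
\[
H^0(X_r,S^\bullet T_{X_r})=\CC[\tA][\xi_1,\dots,\xi_c]
\]
is a polynomial ring in $d+c$ variables. If $X$ is exceptional, this algebra has transcendence degree $2d$.
\end{theorem}

\begin{corollary}\label{cor.intrinsic}
In Setup \ref{setup}, the map $h^*\colon\CC[\cA]\to H^0(X_r,S^\bullet T_{X_r})$ is an isomorphism if and only if the pencil has corank one, has at least three singular members, and $X$ is not exceptional.
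\end{corollary}

For non-isolated singularities we do not determine the algebra itself. When $r=1$ we do obtain its size, with no condition on the corank.

\begin{theorem}\label{thm.big}
Assume that $X$ is reduced and irreducible. Then the image of $\Phi_X$ has dimension $D-3$. The transcendence degree of $H^0(X_\reg,S^\bullet T_X)$ is $2n$ if $X$ is exceptional, and it is $2n+3-D+c<2n$ otherwise.
\end{theorem}

In other words, $T_X$ is big exactly when $X$ is exceptional. For $n=2$ the non-exceptional Segre symbols are $[11111]$, $[2111]$, $[(11)111]$, $[311]$ and $[(21)11]$. These are the five types for which Kim, Kim and Lee \cite[Theorem 1.2]{KKL} found that the minimal resolution has non-big tangent bundle.

\begin{remark}
Several ingredients come from earlier work. For smooth $X$ of odd dimension, Ramanan \cite{Ram81} gave a modular description of all the $X_r$, and the passage to degenerate orthogonal bundles on $\PP^1$ is due to Bhosle \cite{Bho84}. The cokernel with its form is Kuznetsov's invariant of hyperbolic reduction \cite{Kuz24}. For maximal linear spaces ($m\leq2$) in singular intersections see Wang \cite{Wan18}. For smooth $X$ and $r=1$, the Higgs field \eqref{eq.Theta} and the matrix \eqref{eq.phi} appear in Hitchin's note \cite{Hit25}, and the general fibres are described there and in \cite{BEHLV}. Non-compact fibres are known for related Neumann systems \cite{Vuk,FJ}. Section \ref{s.nilpotent} adapts an idea from Ginzburg's proof \cite{Gin01} of Laumon's theorem on the nilpotent cone, and Section \ref{s.fibre} adapts the spectral construction of \cite{Hit87,BNR}.
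\end{remark}

\section{Framed quadratic bundles and Hitchin morphism}

We work over $\CC$. On $\PP^1$ we write $\sO(1)=\sO(\infty)$, so that $K_{\PP^1}=\sO(-2)\,dt$. We regard $U$ as a torsion sheaf on $\Aff^1\subset\PP^1$, with $t$ acting as $A$. Its stalk at $\lambda$ is the generalised eigenspace $U_\lambda$.

\subsection{Framed quadratic bundles}

\begin{definition}\label{def.framed}
A \emph{framed quadratic bundle} is a vector bundle $\cN$ on $\PP^1$ with an exact sequence
\[
0\longrightarrow\cN\stackrel{q}{\longrightarrow}\cN^*(1)\stackrel{\kappa}{\longrightarrow}U\longrightarrow0
\]
such that $q$ is symmetric and, for local sections $\alpha,\alpha'$ of $\cN^*$ over $\Aff^1$,
\begin{equation}\label{eq.framing}
q^{-1}(\alpha,\alpha')\equiv q_1\bigl((t-A)^{-1}\kappa\alpha,\kappa\alpha'\bigr)\quad\text{modulo regular functions.}
\end{equation}
Families over a scheme $T$ are defined in the same way on $\PP^1\times T$, using $U\otimes\sO_T$. Isomorphisms have to respect $q$ and $\kappa$.
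\end{definition}

The pencil $(U\otimes\sO,q_t)$ is an example. Taking determinants, one sees that a framed quadratic bundle of rank $m=N-2r$ has degree $-r$.

\begin{lemma}\label{lem.local}
Two framed quadratic modules of the same rank over a strictly henselian local ring of $\PP^1\times T$, or over a complete local ring of $\PP^1$, are isomorphic.
\end{lemma}

\begin{proof}
Call the ring $B$. Since $B$ is local, we can identify $\cN^*$ and $\cN'^*$ compatibly with the surjections $\kappa,\kappa'$. Then $S=q'^{-1}-q^{-1}$ is regular and symmetric by \eqref{eq.framing}, and $1+qS$ has inverse $1-q'S$. Let $\chi$ be the characteristic polynomial of $qS$. In the finite $B$-algebra $B[z]/(z\chi(z))$ the unit $1+z$ has a square root with constant term $1$. Evaluating it at $qS$ gives an automorphism $g$ of $\cN^*$ with $\kappa g=\kappa$ and ${}^t\!g\,q^{-1}g=q^{-1}g^2=q'^{-1}$.
\end{proof}

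The local automorphisms of $\cN$ are the maps $1+\xi q$, where $\xi\colon\cN^*(1)\to\cN$ satisfies
\[
\xi+{}^t\xi+{}^t\xi\, q\,\xi=0 .
\]
This equation defines an affine group scheme $\cG$ over $\PP^1$, with product $\xi+\xi'+\xi q\xi'$. It is smooth, because the differential of the equation is the symmetrisation of $(1+{}^t\xi q)\dot\xi$, and $1+{}^t\xi q$ is inverse to $1+\xi q$. Its fibres are $\operatorname{O}_m$ where $\Delta\neq0$, and its Lie algebra is
\[
\fg_\cN=\wedge^2\cN\otimes\sO(-1).
\]
By Lemma \ref{lem.local}, framed quadratic bundles of rank $m$ are the same as principal $\cG$-bundles.

\subsection{Hitchin morphism}\label{ss.hitchin}

A Higgs field is a section $\theta$ of $\fg_\cN^*\otimes K_{\PP^1}=\wedge^2\cN^*\otimes\sO(-1)$, and we call $(\cN,\theta)$ a \emph{Higgs bundle}. We write $\varphi=q^{-1}\theta$, a skew-adjoint rational endomorphism of $\cN$. Choose $\det\cN\cong\sO(-r)$ such that $\det q=\Delta$. Then \eqref{eq.P} reads $P=\det(q+\zeta\theta)$, with $\zeta$ the coordinate on the total space of $\sO(2)$. Hence $a_i\in H^0(\sO(N-4i))$, where $a_0=\Delta$. If $m=2k$, then $a_k=p^2$ with $p=\Pf(\theta)\in H^0(\sO(r-k))$.

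Let $\lambda$ be an eigenvalue and $\tau=t-\lambda$. Let $e_1\geq e_2\geq\cdots$ be the sizes of its Jordan blocks, followed by zeros. Over $\CC[[\tau]]$ there is a basis in which $q=\diag(\tau^{e_1},\tau^{e_2},\dots)$, and then
\begin{equation}\label{eq.a1}
\frac{a_1}{\Delta}=\sum_{i<j}\theta_{ij}^2\,\tau^{-e_i-e_j}.
\end{equation}

Suppose that $q_\lambda$ has corank two. The framing identifies $\ker q(\lambda)$ with the plane $\ker(A-\lambda)$. By \eqref{eq.a1} and Lemma \ref{lem.local} we can fix a basis $v_1,v_2$ of this plane such that, for every Higgs bundle of rank $m$,
\[
\mu_\lambda\coloneqq\theta(v_1,v_2)\qquad\text{satisfies}\qquad\mu_\lambda^2=a_1(\lambda).
\]
These equations define the cover $\tA\to\cA$. There are at most $\lfloor N/2\rfloor\leq N-3$ of them, so the linear forms $a_1(\lambda)$ on $H^0(\sO(N-4))$ are independent and $\tA$ is an affine space.

\section{The intersection of two quadrics}

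\subsection{Description of the moduli space}

The singular points of $X$ are the isotropic eigenlines of $A$. Hence a subspace $V$, isotropic for $q_1$ and $q_2$, belongs to $X_r$ if and only if it contains no eigenvector. Equivalently, $q_t\colon U\otimes\sO\to V^*\otimes\sO(1)$ is surjective. Let $V^\perp$ be the kernel of this map and $\cN_V=V^\perp/(V\otimes\sO)$, so that we have an exact sequence
\begin{equation}\label{eq.N}
0\longrightarrow\cN_V\longrightarrow(U/V)\otimes\sO\longrightarrow V^*\otimes\sO(1)\longrightarrow0 .
\end{equation}
In particular $H^0(\cN_V(-1))=0$. Let $V'\cong(U/V)^*$ be the $q_1$-orthogonal of $V$. The dual sequence is
\begin{equation}\label{eq.Ndual}
0\longrightarrow V\otimes\sO(-1)\xrightarrow{\,t-A\,}V'\otimes\sO\longrightarrow\cN_V^*\longrightarrow0 .
\end{equation}
The pencil induces a form $q$ on $\cN_V$, non-degenerate at $\infty$, and
\begin{equation}\label{eq.qinv}
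q^{-1}(u,u')=q_1\bigl((t-A)^{-1}u,u'\bigr)\qquad(u,u'\in V').
\end{equation}
Over $\Aff^1$ the subsheaves $V'\otimes\sO$ and $(t-A)(U\otimes\sO)$ span $U\otimes\sO$ and meet in $(t-A)V^\perp$. So the inclusion $V'\subset U$ induces a framing of $\cN_V$.

\begin{prop}\label{prop.moduli}
The map $V\mapsto\cN_V$ identifies $X_r$ with the moduli stack of framed quadratic bundles of rank $m$ with $H^0(\cN(-1))=0$.
\end{prop}

\begin{proof}
Let $\cN$ be such a bundle. By Serre duality $H^1(\cN^*(-1))=0$, so the spaces $H^0(\cN^*(-1))\subset H^0(\cN^*)$ have dimensions $r$ and $N-r$. The framing maps them isomorphically onto subspaces $V\subset V'$ of $U$, since its kernel on $H^0(\cN^*)$ is $H^0(\cN(-1))$.

For $\alpha,\alpha'\in H^0(\cN^*)$ both sides of \eqref{eq.framing} vanish at $\infty$, so they are equal. The left side vanishes there to order at least two if $\alpha\in H^0(\cN^*(-1))$, and at least three if this also holds for $\alpha'$. Expanding $(t-A)^{-1}=\sum A^jt^{-j-1}$, we see that $V'$ is the $q_1$-orthogonal of $V$ and that $V$ is isotropic for $q_1$ and $q_2$.

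As $H^1(\cN^*(-1))=0$, we have the canonical Beilinson resolution
\[
0\longrightarrow H^0(\cN^*(-1))\otimes\sO(-1)\longrightarrow H^0(\cN^*)\otimes\sO\longrightarrow\cN^*\longrightarrow0 .
\]
Since $\kappa$ is $\CC[t]$-linear, it turns the first map into $t-A$. So $V$ contains no eigenvector, and \eqref{eq.Ndual} and \eqref{eq.qinv} give a canonical isomorphism of framed bundles $\cN\cong\cN_V$. Applied to $\cN_V$, the construction returns $V$. All the steps work in families, by cohomology and base change.
\end{proof}

\subsection{The cotangent bundle}

Let $x_1,\dots,x_r$ be a basis of $V$. Every covector at $V$ is the restriction to $T_VX_r\subset\Hom(V,U/V)$ of a linear form
\[
f\longmapsto\sum_iq_1(y_i,fx_i),\qquad y_1,\dots,y_r\in V'.
\]
We denote this covector by $(x,y)$ and attach to it the skew form
\begin{equation}\label{eq.Theta}
\Theta=\sum_iq_1(x_i,\cdot)\wedge q_1(y_i,\cdot)
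\end{equation}
on $U$. Its kernel contains $V$. The induced form $\Theta|_{\cN_V}$ vanishes at $t=\infty$, so it is a Higgs field.

\begin{prop}\label{prop.cotangent}
The scheme $X_r$ is smooth of dimension $d$ at $V$, and the Kodaira--Spencer map $T_VX_r\to H^1(\fg_{\cN_V})$ is an isomorphism. Up to a universal sign, the covector $(x,y)$ corresponds under Serre duality to $\theta=\Theta|_{\cN_V}$.
\end{prop}

\begin{proof}
Let $\cQ$ be the kernel of the surjection $\Hom(V,U/V)\otimes\sO\to S^2V^*\otimes\sO(1)$ which sends $f$ to $q_t(f\cdot,\cdot)+q_t(\cdot,f\cdot)$. Then $H^0(\cQ)=T_VX_r$. By \eqref{eq.N}, the map $\xi\mapsto\xi q_t|_V$ gives an exact sequence
\[
0\longrightarrow\fg_{\cN_V}\longrightarrow\wedge^2(U/V)\otimes\sO(-1)\longrightarrow\cQ\longrightarrow0 .
\]
The middle term has no cohomology, so $H^0(\cQ)\cong H^1(\fg_{\cN_V})$ and $H^1(\cQ)=0$. The vanishing says that the $r(r+1)$ equations of $X_r$ in the Grassmannian have independent differentials. This gives smoothness and the dimension.

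Given $f\in H^0(\cQ)$, lift it to sections $\xi_0$ and $\xi_\infty$ of $\wedge^2U\otimes\sO(-1)$, over $\Aff^1$ and near $\infty$ respectively. Over the dual numbers, the maps $1+\varepsilon\xi_0q_t$ and $1+\varepsilon\xi_\infty q_t$ are framed automorphisms of $U\otimes\sO$ carrying $V$ to its deformation. So they trivialise the deformation of $\cN_V$, and the Kodaira--Spencer class is the class of $\xi_\infty-\xi_0$. This is the coboundary of $f$.

Its Serre pairing with $\theta$ is $\Res_\infty\Theta(\xi_\infty-\xi_0)\,dt$. The polynomial $\Theta(\xi_0)$ does not contribute. Moreover $\xi_\infty=t^{-1}\xi+O(t^{-2})$ with $\xi q_1|_V\equiv f$ modulo $V$. So the pairing is $\pm\Theta(\xi)=\pm\sum_i q_1(y_i,fx_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.modular}}

Propositions \ref{prop.moduli} and \ref{prop.cotangent} give (1) and the description of the cotangent space. The rank of $\theta$ is even, at most $m$, and at most $2r$ by \eqref{eq.Theta}. So it is at most $2k$. By \eqref{eq.N} we have $\det\cN_V\cong\det U\otimes\sO(-r)$ canonically, so for $m=2k$ the Pfaffian is defined on all of $T^*X_r$.

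Since $V\subset\ker\Theta$, the forms $q_t+\zeta\Theta$ and $q_t$ are block anti-triangular for the filtration $V\subset V^\perp\subset U$, with the same corner blocks. Viewing $\Theta$ as an element of $\mathfrak{so}(U,q_1)$, we get
\begin{equation}\label{eq.Manakov}
P(t,\zeta)=\det(t-A+\zeta\Theta).
\end{equation}
These are Manakov's integrals \cite{Man76}, which Poisson commute on $\mathfrak{so}(U)$. We recall the reason. The gradient of $\log P(t,\zeta)$ is proportional to $R_{t,\zeta}-R_{t,-\zeta}$, where $R_{t,\zeta}=(t-A+\zeta\Theta)^{-1}$. For $R=R_{t,\zeta}$ and $R'=R_{t',\zeta'}$ with $\zeta\neq\zeta'$, the operator $\Theta$ is a linear combination of $R^{-1}$, $R'^{-1}$ and $1$. Hence $\tr(\Theta[R,R'])=0$.

Let $\OG$ be the Grassmannian of $q_1$-isotropic $r$-planes. Then $(x,y)\mapsto\Theta$ is the moment map of $T^*\OG$, so the coefficients of \eqref{eq.Manakov} commute on $T^*\OG$. They descend to $T^*X_r$, which is the symplectic reduction of the coisotropic submanifold $T^*\OG|_{X_r}$. Hence they commute on $T^*X_r$. So do their square roots, and (2) follows.

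Finally let $r=1$ and $V=\CC x$. The tangent space $T=\langle x,Ax\rangle^{\perp_{q_1}}/V$ is the kernel of $q_1(x,\cdot)$ on the fibre of $\cN_V$ at $t\in\Aff^1$. Complete a basis of $T$ by a vector $u$ with $q_1(x,u)=1$. In this basis
\[
\det(q+\zeta\theta)=\det\begin{pmatrix}q(u,u)&{}^tb+\zeta\,{}^ty\\ b-\zeta y&q_t|_T\end{pmatrix}=\det q+\zeta^2\;{}^ty\,\adj(q_t|_T)\,y ,
\]
where $b=q(u,\cdot)|_T$ and $y$ is viewed in $T^*$. With $\det T$ trivialised by adjunction, this is (3). \qed

\medskip

We shall need one more form of \eqref{eq.Manakov}. Let $W$ be a symplectic space with basis $w_1,\dots,w_{2r}$, whose only non-zero pairings are $\omega(w_i,w_{i'})=-\omega(w_{i'},w_i)=1$ for $i\leq r$ and $i'=2r+1-i$. Define $z\colon W\to U$ by $zw_i=x_i$ and $zw_{i'}=y_i$, and set
\begin{equation}\label{eq.phi}
\phi(w,w')=q_1\bigl((t-A)^{-1}zw,zw'\bigr).
\end{equation}
The identity $\det(1+BC)=\det(1+CB)$ gives
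\begin{equation}\label{eq.Pphi}
P=\Delta\cdot\det(1+\zeta\,\omega^{-1}\phi).
\end{equation}

\section{The nilpotent cone}\label{s.nilpotent}

The rank of $q_1$ on $\ker(A-\lambda)$ is the number of Jordan blocks of size one. So $X$ has isolated singularities if and only if
\begin{equation}\label{eq.isolated}
\text{every eigenvalue of $A$ has Jordan type $(e)$ or $(e,1)$.}
\end{equation}
We assume this throughout the section.

\begin{lemma}\label{lem.finite}
There are only finitely many $A$-stable isotropic subspaces $I\subset U$. The scheme $X_r$ is non-empty and irreducible.
\end{lemma}

\begin{proof}
A non-zero $I$ contains one of the finitely many isotropic eigenlines $\CC v$. Passing to $v^\perp/\CC v$ shortens one Jordan block by two, or removes a pair of blocks $(1,1)$. This preserves \eqref{eq.isolated}, so finiteness follows by induction.

Let $F\supset X_r$ be the Fano scheme of all $(r-1)$-planes in $X$. Since $\min(d,m-1)>0$, it is non-empty and connected \cite[Th\'eor\`eme 2.1]{DM98}. Stratify $F$ by the largest $A$-stable subspace $I\subset V$. By Proposition \ref{prop.cotangent} applied to $I^\perp/I$, the corresponding stratum has dimension at most $(r-\dim I)(m-1)$. So $\dim(F\setminus X_r)\leq d-2$. Hence $F$ is a local complete intersection of dimension $d$ which is smooth in codimension one. Being normal and connected, it is irreducible.
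\end{proof}

\begin{prop}\label{prop.nilpotent}
We have $\dim h^{-1}(0)=d$.
\end{prop}

\begin{proof}
The set $h^{-1}(0)$ contains the zero section, so it suffices to show that the Liouville form vanishes on each of its components. Let $E$ be an algebraic closure of the function field of a component, and represent the generic point by $z\colon W\to U\otimes E$ as above. Let $\partial$ be a $\CC$-derivation of $E$, extended by $\partial t=0$. For a bilinear form $B$ on $W$ put
\[
\Tr_\omega B=\sum_{i\leq r}\bigl(B(w_{i'},w_i)-B(w_i,w_{i'})\bigr).
\]
This is invariant under $\Sp(W)$. Put $\vartheta(z)=\Tr_\omega q_1(z\,\cdot,\partial z\,\cdot)$. Since $q_1(x_i,y_i)=0$ we have $\vartheta(z)=2\sum q_1(y_i,\partial x_i)$. So we must prove $\vartheta(z)=0$. Note that $\vartheta(z)=\sum_\lambda\vartheta(z_\lambda)$, where $z_\lambda$ is the component of $z$ in $U_\lambda\otimes E$.

\emph{Step 1. A rational differential.} By \eqref{eq.Pphi} the element $\omega^{-1}\phi$ of $\mathfrak{sp}(W)\otimes E(t)$ is nilpotent, so it preserves a complete isotropic flag. Thus there is $g\in\Sp(W)(E(t))$ with
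\begin{equation}\label{eq.flag}
\phi(gw_i,gw_j)=0\qquad\text{for } i+j\leq2r+1 .
\end{equation}
Set $\varpi=\Tr_\omega\phi(g\,\cdot,\partial g\,\cdot)\,dt$. Replacing $g$ by $gb$, with $b$ symplectic and upper triangular, preserves \eqref{eq.flag}. It changes $\varpi$ by $\Tr_\omega\phi(g\,\cdot,g(\partial b)b^{-1}\cdot)\,dt$, which is zero by \eqref{eq.flag}. By the Iwasawa decomposition we may therefore compute $\varpi$ at any point using a $g$ which is regular there. In particular $\varpi$ is regular at the points of $\Aff^1_E$ which are not eigenvalues.

\emph{Step 2. The point at infinity.} Let $\delta=\diag(t,\dots,t,1,\dots,1)$, a similitude of $W$ with multiplier $t$. The relations $q_1(x_i,x_j)=q_2(x_i,x_j)=q_1(x_i,y_j)=0$ give $\phi(\delta\,\cdot,\delta\,\cdot)=O(t^{-1})$. Applying the Iwasawa decomposition to $\delta^{-1}g\delta$, we may take $g=\delta g_\infty\delta^{-1}$ with $g_\infty$ regular at $\infty$. Then
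\[
\varpi=t^{-1}\Tr_\omega\phi(\delta g_\infty\,\cdot,\delta\,\partial g_\infty\,\cdot)\,dt=O(t^{-2})\,dt
\]
is regular at $\infty$. Hence $\sum_\lambda\Res_\lambda\varpi=0$.

\emph{Step 3. The eigenvalues.} Take $g$ regular at $\lambda$. Extend $z_\lambda$ linearly over $E[[t-\lambda]]$ and set $z'=z_\lambda g\colon W\to U_\lambda\otimes E$. On $U_\lambda$ the form $q_1$ is the residue of the pairing $q_1((t-A)^{-1}\cdot,\cdot)\,dt$, which is $\CC[t]$-bilinear modulo regular forms. So the Leibniz rule and the invariance of $\Tr_\omega$ give
\[
\vartheta(z')=\vartheta(z_\lambda)+\Res_\lambda\varpi .
\]
For $i\leq r$ let $I_i$ be the $A$-stable subspace generated by $z'w_1,\dots,z'w_i$. By \eqref{eq.flag} it is isotropic and orthogonal to $z'w_{i'}$. By Lemma \ref{lem.finite} it is defined over $\CC$, so it contains $\partial z'w_i$. Thus $q_1(z'w_{i'},\partial z'w_i)=0$. Differentiating $q_1(z'w_i,z'w_{i'})=0$, we also get $q_1(z'w_i,\partial z'w_{i'})=0$. Hence $\vartheta(z')=0$. Summing over $\lambda$ gives $\vartheta(z)=0$.
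\end{proof}

\section{The general fibre}\label{s.fibre}

Until \S\,\ref{ss.proof-fibration} the pencil has corank at most two. We write $Y=T^*X_r$ and $Y_a=\wh^{-1}(a)$.

\subsection{The spectral curve}

Fix a general point $a\in\tA$, with polynomial $P=\sum_{i\leq k}a_i\zeta^{2i}$, and put $\eta=1/\zeta$. Then $a_1(\lambda)\neq0$ for all eigenvalues $\lambda$. The last coefficient ($a_k$, or $p$ if $m=2k$) has only simple zeros, and $a_{k-1}$ does not vanish at them.

As $m\geq3$, the coefficient $a_1$ varies freely in $H^0(\sO(N-4))$. By Bertini's theorem the curve $P=0$ in the ruled surface compactifying $\sO(2)$ is integral, and it is smooth where $\zeta\neq0,\infty$. Along $\eta=0$ it is smooth if $m>2k$, and it has nodes if $m=2k$. Let $\Sigma$ be the curve obtained by normalising these nodes only, and let $\pi\colon\Sigma\to\PP^1$ be the projection, which is finite of degree $2k$. Near a point $(t,\zeta)=(\lambda,0)$ the curve has an equation
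\begin{equation}\label{eq.sing}
\zeta^2=\tau^{e_\lambda+e'_\lambda}\cdot(\text{a unit of }\CC[[\tau]]),\qquad\tau=t-\lambda .
\end{equation}
Let $\sigma$ be the involution $\zeta\mapsto-\zeta$. The quotient $\Sigma/\sigma$ is smooth. The \emph{generalised Prym variety} is
\[
J=\operatorname{coker}\bigl(\Pic^0(\Sigma/\sigma)\to\Pic^0(\Sigma)\bigr).
\]
Let $\cR=\pi_*\sO_\Sigma=\cR^+\oplus\cR^-$ be the decomposition under $\sigma$. The Lie algebra of $J$ is $H^1(\cR^-)$. For $1\leq i\leq k$ set
\[
\beta_i=\sum_{j<i}a_j\eta^{2(i-j)-1}=-\sum_{j\geq i}a_j\zeta^{2(j-i)+1},
\]
except that for $m=2k$ we divide the last one by $p$, so that $\beta_k=-p\zeta$.

\begin{lemma}\label{lem.basis}
We have $\cR^-=\bigoplus_{i=1}^k\sO(-d_i-2)\,\beta_i$. In particular $\dim J=d$.
\end{lemma}

\begin{proof}
The finite scheme defined by a binary form $f_0\eta^l+\dots+f_l$ whose coefficients generate the unit ideal has a ring of functions with basis $1$ and $f_0\eta^i+\dots+f_{i-1}\eta$ for $1\leq i<l$ \cite[\S\,2]{Woo11}. This proves the claim for $m>2k$. For $m=2k$, normalising the nodes enlarges $\cR^-$ by length $\deg p$. So does adjoining $p\zeta$, which is regular on the normalisation. Finally $h^1(\cR^-)=\sum(d_i+1)=d$.
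\end{proof}

\subsection{Twisting by line bundles}

Let $K=\CC(t)$ and $L=\CC(\Sigma)$. Let $u=(\cN,\theta)$ be a Higgs bundle of rank $m$ with polynomial $P$, such that $\theta$ has generic rank $2k$. Its generic fibre is the orthogonal sum of $\ker\varphi$ and of $\operatorname{im}\varphi$. The latter is a line over $L$, with $\eta$ acting as $\varphi$. The form on it is $\Tr_{L/K}(\alpha\, v\,\sigma(v'))$ for some $\alpha\in L^\sigma$. The norm $L^*\to(L^\sigma)^*$ is surjective by Tsen's theorem, so we may take $\alpha=1$:
\begin{equation}\label{eq.generic}
\cN_K=L\oplus\ker\varphi,\qquad q(v,v')=\Tr_{L/K}(v\,\sigma(v'))\quad(v,v'\in L).
\end{equation}
The same holds over every completion of $K$.

Let $L$ act by zero on $\ker\varphi$. Expanding the identity $\adj(q+\zeta\theta)\,q=P\cdot(1+\zeta\varphi)^{-1}$ in powers of $\zeta$ shows that $\beta_i$ acts as $\xi q$ with $\xi$ regular. For $\beta_k=-p\zeta$ the same follows from the regularity of $\Pf(\theta)\theta^{-1}$. Hence the ideal $\cR^-\cR=\cR^-+(\cR^-)^2$ acts on $\cN$ by operators of this form. For a local unit $f$ of $\cR$, the operator
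\[
\rho(f)=1+(f-\sigma f)/\sigma f
\]
is therefore a local automorphism of $u$, including its framing. It acts as $f/\sigma f$ on $L$ and as the identity on $\ker\varphi$. The formula is compatible with base change, and the differential of $\rho$ is twice the projection to $\cR^-$.

A line bundle $\cM$ on $\Sigma$ is trivial locally over $\PP^1$. Applying $\rho$ to its transition functions, we obtain a new Higgs bundle $\cM\cdot u$. This action of $\Pic(\Sigma)$ works in families. It preserves $P$, the $\mu_\lambda$ and $\ker\theta$, and pull-backs from $\Sigma/\sigma$ act trivially.

If $m=2k$, put $\cK=0$. If $m>2k$, let $\cK$ be the bundle $\sO(k-r)^{\oplus(m-2k)}$ with an $\sO(1)$-valued quadratic form of determinant $a_k$. It is unique up to isometry: either it has rank one, or $k=r$ and it is a pencil of quadrics with simple discriminant, hence a diagonal one.

Let $\cH$ be the set of isomorphism classes of Higgs bundles of rank $m$ with $\ker\theta$ isometric to $\cK$, and with the polynomial $P$ and the values $\mu_\lambda$ prescribed by $a$. We impose no condition on $H^0(\cN(-1))$.

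\begin{prop}\label{prop.orbits}
The set $\cH$ is non-empty, and it contains every point of $Y$ with the given $P$ and $\mu_\lambda$. The group $J$ has one orbit in $\cH$ if $m>2k$, and at most two if $m=2k$.
\end{prop}

\begin{proof}
\emph{Step 1. Local classification.} Let $O=\CC[[\tau]]$ be the complete local ring at a point $t_0\in\PP^1$. Consider a Higgs module of rank $m$ over $O$ with the given $P$ and $\mu_\lambda$, and with $\theta$ of generic rank $2k$. For general $\eta_1\in\CC$ the form $\eta_1q-\theta$ is invertible, so $(\eta_1-\varphi)^{-1}$ is a regular endomorphism. By Hensel's lemma the module splits according to the limits $\eta_0\in\PP^1$ of the eigenvalues of $\varphi$ at $\tau=0$. Grouping $\eta_0$ with $-\eta_0$ makes the splitting orthogonal for $q$ and $\theta$. The summands are as follows, and $q$ is invertible on all but the first.

(a) $\eta_0=\infty$. Then $t_0=\lambda$ is an eigenvalue. The summand has rank two because $a_1(\lambda)\neq0$, and it carries the framing. A framed module of rank two exists, as a summand of $(U\otimes O,q_t)$, and it is unique by Lemma \ref{lem.local}. On it $\theta$ is given by one function $\gamma$, and $\varphi^2=-\gamma^2/\det q$. By \eqref{eq.sing} there are exactly two solutions $\pm\gamma$, and they are units. In corank two the sign is fixed by $\mu_\lambda$. In corank one we have $q=\diag(\tau^{e_\lambda},1)$, and the reflection in the second basis vector exchanges the two signs.

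(b) $\eta_0\neq0,\infty$. The summand is the sum of two dual isotropic modules. One of them is torsion-free of rank one over the complete local ring of $\Sigma$ at the smooth point $(t_0,\eta_0)$, hence free. This determines the summand.

(c) $\eta_0=0$ and $a_k(t_0)\neq0$. The summand is $\ker\theta$.

(d) $\eta_0=0$, $a_k(t_0)=0$ and $m=2k$. The summand has rank two, and $\varphi^2=-\gamma^2/\det q$ has valuation two. The two solutions $\pm\gamma$ are exchanged by a reflection.

(e) $\eta_0=0$, $a_k(t_0)=0$ and $m>2k$. Let $v,v'$ be a basis of the orthogonal $\cE$ of $\ker\theta$ in the summand. Then $\theta=\gamma\,q(v)\wedge q(v')$ with $\gamma\in O$, and $\varphi^2|_\cE=-\gamma^2\det(q|_\cE)$ has valuation one. So $\gamma$ is a unit, $q|_\cE\cong\diag(1,\tau)$, and $(\cE,q,\theta)$ is unique up to isomorphism. The discriminant of $\ker\theta=\cE^\perp$ also has valuation one. The summand is one of the two unimodular lattices containing $\cE\oplus\ker\theta$, and these are exchanged by $-1_\cE\oplus1$.

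Conversely these descriptions construct the summands. Thus a local model with kernel $\cK\otimes O$ exists, and any two are isomorphic by a map which is the identity on $\cK\otimes O$.

\emph{Step 2. Points of $Y$.} Consider a point of $Y$ with the given $P$ and $\mu_\lambda$. Its Higgs field has generic rank $2k$ by Theorem \ref{thm.modular}. Suppose $m>2k$. By Step 1 the discriminant of $\ker\theta$ is $a_k$ up to a scalar, so $\deg\ker\theta=k-r$. If $k=r$, then $\ker\theta$ is trivial because $H^0(\cN(-1))=0$. Otherwise it has rank one. In both cases $\ker\theta\cong\cK$.

\emph{Step 3. Patching.} By \eqref{eq.generic} we can realise the local models as lattices in the completions of $L\oplus\cK_K$. At almost all points we can use $\cR\oplus\cK$. Patching these lattices gives an element of $\cH$.

In the same way any two elements of $\cH$ are given by lattices in $L\oplus\cK_K$ which agree at almost all points. By Step 1 they differ at each remaining point, together with their framings, by an automorphism which is the identity on $\cK$. This is an element of norm one in the completion of $L$, so it has the form $f/\sigma f$ by Hilbert's Theorem 90. The elements $f$ are local equations of a Cartier divisor on $\Sigma$. Hence $\Pic(\Sigma)$ acts transitively on $\cH$. Pull-backs from $\Sigma/\sigma$ have arbitrary even degree, so $J$ has at most two orbits.

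\emph{Step 4. Parity.} Let $m>2k$. There is an isometry $g$ of $\cK$ which acts as $-1$ on the cokernel of the form at an odd number of zeros of $a_k$, and as $1$ at the others. If $k=r$, take a coordinate reflection. If $\cK$ has rank one, take $g=-1$, noting that $\deg a_k=N-4k$ is odd. For $u\in\cH$, the isomorphic object $(1\oplus g)u$ is obtained by exchanging the two lattices of (e) at these zeros. At such a point $\eta$ is a uniformiser of $\Sigma$ and $\eta/\sigma\eta=-1$. So $u$ is fixed by a line bundle of odd degree, and there is only one orbit.
\end{proof}

\begin{prop}\label{prop.codim}
For $u\in\cH$, let $\cN_\cM$ be the bundle underlying $\cM\cdot u$. The closed subset of $J$ where $H^0(\cN_\cM(-1))\neq0$ has codimension at least two.
\end{prop}

\begin{proof}
We may work on $\Pic^0(\Sigma)$, where a Poincar\'e bundle provides a family. Let $Z$ be a smooth locally closed subvariety on which $h^0(\cN_\cM(-1))$ is constant and positive. Let $(\cN,\theta)$ be the Higgs bundle at a point of $Z$, and let $0\neq v\in H^0(\cN(-1))$. The section $v$ extends locally along $Z$. So the component in $H^1(\cR^-)$ of any tangent vector to $Z$ is killed by the map $H^1(\cR^-)\to H^1(\cN(-1))$ induced by $\beta\mapsto\beta v$.

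Pair this with the sections $\ell\,\theta(v,\cdot)$ of $\cN^*(-1)$, where $\ell\in H^0(\sO(1))$. We find that the tangent space of $Z$ is annihilated by the elements
\[
\bigl(\beta\mapsto\ell\,\theta(v,\beta v)\bigr)\in\Hom(\cR^-,\sO(-2))=H^1(\cR^-)^* .
\]
Since $H^0(\cK(-1))=0$, the component $v_L$ of $v$ in $L$ is non-zero. By \eqref{eq.generic} we have $\theta(v,\beta v)=\pm\Tr_{L/K}(\eta\beta\,v_L\,\sigma v_L)$. As $\beta$ runs through the anti-invariant elements of $L$, the product $\eta\beta$ runs through $L^\sigma$. So this trace is not identically zero, and we obtain two independent linear conditions.
\end{proof}

\subsection{Proof of Theorem \ref{thm.fibration}}\label{ss.proof-fibration}

(1) If $q_\lambda$ has corank at least three, then $a_1(\lambda)=0$ by \eqref{eq.a1}, so $h$ is not dominant.

Assume that the corank is at most two. For $u\in\cH$, let $J^\circ\subset J$ be the complement of the closed subset in Proposition \ref{prop.codim}. By Theorem \ref{thm.modular}, twisting defines a morphism $J^\circ\to Y$. So a general $P$ is attained. As $\tA$ is irreducible and $a\mapsto P$ is finite, $\wh$ and $h$ are dominant. Their general fibres are smooth of dimension $d$, and they are Lagrangian because the components of $h$ commute.

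Take $u\in Y_a$. If $m>2k$, then $J^\circ\to Y_a$ is surjective by Proposition \ref{prop.orbits}. If $m=2k$, the Pfaffian equals $\pm p$ on $\cH\cap Y$. It is constant on each orbit because $J^\circ$ is connected, and both signs occur because $\wh$ is dominant. So the sign distinguishes the orbits, and again $J^\circ$ maps onto $Y_a$.

The fibres of $J^\circ\to Y_a$ are cosets of the stabiliser $\Gamma$ of $u$, which is finite since $\dim J=d$. The bijective morphism $J^\circ/\Gamma\to Y_a$ of smooth varieties is an isomorphism.

(2) Suppose that \eqref{eq.isolated} fails. By (1) we may assume that some eigenvalue $\lambda$ has type $(e,e')$ with $e'\geq2$. By \eqref{eq.a1}, $a_1$ is then a unit times $\theta_{12}^2$ modulo $\tau^2$. So $a_1$ never has a simple zero at $\lambda$, and $h$ is not surjective.

Suppose that \eqref{eq.isolated} holds. Then $X_r$ is irreducible by Lemma \ref{lem.finite}. The maps $h$ and $\wh$ are equivariant for $\CC^*$-actions which contract $Y$ to the zero section and the target to the origin. By Proposition \ref{prop.nilpotent} and semicontinuity, all their fibres have dimension at most $d$. As source and target are smooth, the maps are flat. Their images are open, $\CC^*$-stable and contain the origin, so they are surjective. \qed

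\section{Symmetric tensors}

We have $H^0(X_r,S^\bullet T_{X_r})=\CC[Y]$. Until \S\,\ref{ss.arbitrary} we keep the hypothesis and the notation of Section \ref{s.fibre}.

\subsection{Functions on the generalised Prym variety}

The regular functions on a connected algebraic group come from its largest affine quotient \cite[III, \S\,3, no.\,8]{DG70}. For a commutative group this quotient is a product of copies of $\GG_m$ and $\GG_a$. So we have to study homomorphisms $\chi$ from $J$ to these two groups.

To $\chi$ we attach the function $f_\chi(z)=\chi(z-\sigma z)$ on $\Sigma_\reg$. The map $z\mapsto z-\sigma z\in J$ is twice the Abel--Jacobi map, up to translation. So $f_\chi$ is non-constant if $\chi$ is non-trivial.

\begin{lemma}\label{lem.Ga}
We have $\dim\Hom(J,\GG_a)\leq c$.
\end{lemma}

\begin{proof}
The function $f=f_\chi$ is anti-invariant. The form $df$ is the pull-back of an invariant form by the Abel--Jacobi map, so it is a section of the dualising sheaf $\omega_\Sigma$. At a point \eqref{eq.sing} this sheaf is generated by $d\tau/\zeta$. Write $f=g(\tau)/\zeta$ with $g$ of order $j$. The coefficient of $df$ has order $j-1$ unless $2j=e_\lambda+e'_\lambda$. In either case $j\geq1$, so $\zeta f$ is regular and vanishes at that point.

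By \eqref{eq.sing}, it follows that $f$ is a global section of $\cR^-+\sO(2)\,\eta$. Since $\beta_1=\Delta\eta$, Lemma \ref{lem.basis} identifies this sheaf with $\sO(2)\,\eta\oplus\bigoplus_{i\geq2}\sO(-d_i-2)\,\beta_i$. So $f=\xi\eta$, where $\xi\in H^0(\sO(2))$ vanishes at the $s$ eigenvalues. The space of such $\xi$ has dimension $c$.
\end{proof}

\begin{lemma}\label{lem.Gm}
If $X$ is not exceptional and $a$ is very general, then $\Hom(J,\GG_m)$ is trivial.
\end{lemma}

\begin{proof}
Call $\lambda$ even if $e_\lambda+e'_\lambda$ is even. The normalisation of $\Sigma$ has two points $z_\lambda^\pm$ over $(\lambda,0)$ if $\lambda$ is even, and one point fixed by $\sigma$ otherwise. For non-trivial $\chi$, the function $f_\chi$ is a non-constant unit on $\Sigma_\reg$ with $f_\chi\cdot\sigma f_\chi=1$. Its divisor gives a relation
\begin{equation}\label{eq.relation}
\sum_{\lambda\text{ even}}n_\lambda(z_\lambda^+-z_\lambda^-)\sim0,\qquad(n_\lambda)\neq0,
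\end{equation}
on the normalisation. There are countably many possible relations, and each is a constructible condition on $a$. So it suffices to show that none holds generically.

\emph{Step 1. The case $k=1$.} The normalisation is the curve $y^2=\Delta_\odd\,a_1$, where $\Delta_\odd$ is the product of the $t-\lambda$ over the eigenvalues which are not even. Its genus $(N+s_\odd)/2-3$ is positive. Let $B$ be the space of pairs $(a_1,(y_\lambda)_{\lambda\text{ even}})$ such that this curve is smooth and $y_\lambda^2=(\Delta_\odd a_1)(\lambda)$. We allow $y_\lambda=0$. As in \S\,\ref{ss.hitchin}, $B$ is an open subset of an affine space, and it meets each hyperplane $y_\lambda=0$.

The classes $\delta_\lambda=(\lambda,y_\lambda)-(\lambda,-y_\lambda)$ are sections of the relative Jacobian over $B$. Suppose that $\sum n_\lambda\delta_\lambda=0$ on $B$, and pick $\lambda$ with $n_\lambda\neq0$. Changing the sign of $y_\lambda$ gives $2n_\lambda\delta_\lambda=0$. This torsion section vanishes where $y_\lambda=0$, so it vanishes identically. That is impossible on curves of positive genus.

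\emph{Step 2. The case $k\geq2$.} If \eqref{eq.relation} holds generically, it holds on the generic member of a family
\[
\Delta+a_1\zeta^2+\varepsilon^2(a_2\zeta^4+\dots+a_k\zeta^{2k})=0,\qquad\varepsilon\in\Aff^1,
\]
with $a_1$ very general. The points $z_\lambda^\pm$ are rational over $\CC(\varepsilon)$, so the relation is the divisor of a function $f$ on the generic member. Away from $\zeta=\infty$, the substitutions $\zeta=\tau^{\lfloor(e_\lambda+e'_\lambda)/2\rfloor}\zeta'$ make the family smooth along $\varepsilon=0$. Its special fibre is the curve $y^2=\Delta_\odd\,a_1$ with the zeros of $a_1$ removed.

After multiplication by a power of $\varepsilon$, the function $f$ restricts to a non-zero function $f_0$ on this fibre. Its divisor is \eqref{eq.relation} plus a divisor supported on the removed points, which are fixed by $\sigma$. So $f_0/\sigma f_0$ gives the relation with coefficients $2n_\lambda$. The argument of Step 1 excludes this.
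\end{proof}

\subsection{Vector fields moving the pencil}

Let $\fb$ be the space of vector fields on $\PP^1$ which vanish at all eigenvalues. It has dimension $c$. By Weierstrass' theorem, pencils with non-zero discriminant are congruent if they have the same elementary divisors \cite[Chapter XII]{Gan59}. So every automorphism of $\PP^1$ fixing the eigenvalues is induced by a linear automorphism of $X$. Hence a basis of $\fb$ lifts to vector fields $\xi_1,\dots,\xi_c$ on $X_r$. We view them as a map $\xi\colon Y\to\CC^c$.

\begin{lemma}\label{lem.fields}
Assume that $X$ is not exceptional. For $a$ outside a closed subset of $\tA$ of codimension $\geq2$, there are linear forms $H_1,\dots,H_c$ in the coefficients of $a_1$ such that $\{H_i,\xi_j\}=\delta_{ij}$ on $Y_a$. In particular $\xi\colon Y_a\to\CC^c$ is dominant if $Y_a\neq\emptyset$.
\end{lemma}

\begin{proof}
We may assume $c>0$. Then $s_\odd\leq2$, so $N\geq6$. The Kodaira--Spencer map is natural, so the quadratic differential
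\[
(a_1/\Delta)\,dt^2=-\tfrac12\tr(\varphi\,dt)^2
\]
depends equivariantly on the point of $Y$. Thus its bracket with $\xi_j$ is, up to sign, its Lie derivative along the corresponding element of $\fb$. The forms $H_i$ therefore exist unless some non-zero $b\in\fb$ preserves the differential.

This means that $a_1b^2$ is a constant multiple of $\Delta$. If $a_1\neq0$, then $b$ vanishes only at the eigenvalues, which determines $b$ up to a scalar. So $a_1$ lies on a fixed line of $H^0(\sO(N-4))$, of codimension $N-4\geq2$. Finally, the local Hamiltonian flows of the $H_i$ preserve $Y_a$ and translate the value of $\xi$.
\end{proof}

\begin{corollary}\label{cor.fibre}
Let $a$ be very general. If $X$ is not exceptional, then $\CC[Y_a]$ is the ring of functions of a quotient $J/\Gamma\to\GG_a^c$. If $X$ is exceptional, then $Y_a$ is quasi-affine.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.fibration} we have $\CC[Y_a]=\CC[J/\Gamma]$. So the first claim follows from Lemmas \ref{lem.Ga}, \ref{lem.Gm} and \ref{lem.fields}. In the exceptional case $k=1$ and $\Sigma$ is rational, so $J$ is affine.
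\end{proof}

We shall use the following standard fact. For a morphism $g$ from a smooth variety $Z$ to an affine space, and a component $F$ of its fibre through a very general point,
\begin{equation}\label{eq.trdeg}
\trdeg\CC[Z]=\dim g(Z)+\trdeg\CC[F].
\end{equation}
Indeed $g_*\sO_Z$ is compatible with flat base change, and the geometric generic fibre is isomorphic as a scheme to a very general fibre.

\subsection{Proof of Theorem \ref{thm.tensors}}

The exceptional case follows from Corollary \ref{cor.fibre} and \eqref{eq.trdeg}. Assume that $X$ is not exceptional, and let $a$ be very general.

\emph{Step 1. The functions $\xi_j$ are affine coordinates on $\GG_a^c$.} By Proposition \ref{prop.nilpotent}, a general cotangent space meets $h^{-1}(0)$ only at the origin. So it maps finitely onto $\tA$. Hence $Y_a\to X_r$ is dominant, and therefore generically \'etale.

Let $H\in H^0(\sO(d_1))^*=H^1(\sO(-d_1-2))$ be a linear form in $a_1=-\frac12\Delta\tr\varphi^2$. The projection of its Hamiltonian vector field to $TX_r$ is its derivative along the cotangent fibre. By Proposition \ref{prop.cotangent}, this is a fixed non-zero multiple of the class $\Delta\varphi\cdot H\in H^1(\fg_\cN)$. The invariant vector field on $J$ given by $H\beta_1\in H^1(\cR^-)$ projects to the Kodaira--Spencer class $2\Delta\varphi\cdot H$. Both fields are tangent to $Y_a$, so they agree up to a constant.

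Thus the Hamiltonian vector fields of the $H_i$ in Lemma \ref{lem.fields} induce constant vector fields $\partial_i$ on $\GG_a^c$ with $\partial_i\xi_j=\delta_{ij}$. They form a basis, and the claim follows.

\emph{Step 2. Conclusion.} Consider the dominant map $\Psi=(\wh,\xi)\colon Y\to\tA\times\CC^c$. By Step 1, any $f\in\CC[Y]$ is constant on the very general fibres of $\Psi$. As $Y$ is irreducible, $f$ is the pull-back of a rational function. This function is a polynomial provided that $\Psi(Y)$ contains a dense subset of every prime divisor $Z\subset\tA\times\CC^c$.

If $Z=Z'\times\CC^c$, this follows from Lemma \ref{lem.fields} and the surjectivity of $\wh$. Otherwise $Z$ dominates $\tA$. For very general $a$, the complement of $Y_a$ in $J/\Gamma$ has codimension at least two, hence so does the complement of $\xi(Y_a)$ in $\CC^c$. So $\Psi(Y)\cap Z$ is again dense in $Z$. \qed

\begin{proof}[Proof of Corollary \ref{cor.intrinsic}]
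A pencil of corank one satisfies \eqref{eq.isolated}, so in that case the statement follows from Theorem \ref{thm.tensors}. In corank at least three, $h^*$ is not injective. In corank two it is not surjective, since $\mu_\lambda$ is a non-zero element of degree one and the components of $h$ have degree at least two.
\end{proof}

\subsection{Proof of Theorem \ref{thm.big}}\label{ss.arbitrary}

Now $r=1$ and the corank is arbitrary. By \eqref{eq.Pphi} and \eqref{eq.a1} we can write
\[
\frac{a_1}{\Delta}=\det\phi=\frac{a'}{\prod_\lambda(t-\lambda)^{e_\lambda+e'_\lambda}},\qquad a'\in H^0(\sO(D-4)).
\]
For general $t$, the tangent space $T$ is a hyperplane in a non-degenerate quadratic space, so $\adj(q_t|_T)\neq0$. Thus $a'$ is not identically zero, and $D\geq4$.

Call an $A$-stable subspace $U'\subset U$ \emph{principal} if it is non-degenerate for $q_1$ and has Jordan type $(e_\lambda,e'_\lambda)$ at each $\lambda$. Such subspaces exist, because $U$ is an orthogonal sum of Jordan blocks. The pencils on them are congruent and have corank at most two. For the corresponding linear section $X'\subset X$, the splitting $U=U'\oplus U'^\perp$ embeds $T^*X'_\reg$ as a closed subset of $Y$, and $a'$ restricts to $\Phi_{X'}$. So $a'\colon Y\to H^0(\sO(D-4))$ is dominant, by Theorem \ref{thm.fibration} if $D\geq5$ and trivially if $D=4$. This proves the first assertion.

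The pair $(x,y)$ representing a covector is unique up to rescaling and up to adding multiples of $x$ and $Ax$ to $y$. So we have a morphism
\[
\psi\colon Y\longrightarrow\wedge^2_{\CC[t]}U,\qquad(x,y)\longmapsto x\wedge y .
\]
Consider a point with $a'(\lambda)\neq0$ for all $\lambda$, and let $U'=\CC[A]x+\CC[A]y$. The matrix $\phi$ depends only on the quotient of $U'$ by its radical. So the order of the pole of $\det\phi$ at $\lambda$ is at most the length of this quotient at $\lambda$. On the other hand, a submodule of $U_\lambda$ with two generators has type at most $(e_\lambda,e'_\lambda)$. Hence $U'$ is principal.

The subspace $U'$ is determined by $\psi$. Indeed it is the kernel of $u\mapsto u\wedge\psi\in\wedge^3_{\CC[t]}U$, because $\psi$ generates $\wedge^2_{\CC[t]}U'$ and the blocks of $U'^\perp$ at $\lambda$ have size at most $e'_\lambda$. Conversely, $U'$ and $a'$ determine $\psi$ up to finitely many choices. To see this, write $\psi=\gamma\,u_1\wedge u_2$ at $\lambda$, with suitably normalised orthogonal generators $u_1,u_2$ of $U'_\lambda$. Then $\gamma^2\equiv\tau^{e_\lambda+e'_\lambda}\det\phi$ modulo $\tau^{e'_\lambda}$, and the right side is a unit.

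It follows that the fibre of $(a',\psi)$ through a very general point of $Y$ is a union of components of a very general fibre of $\Phi_{X'}$. It has dimension $D-3$. If $D\geq5$, the theorem follows from \eqref{eq.trdeg} and Corollary \ref{cor.fibre} applied to $X'$, which has the same invariants $D$, $s$ and $s_\odd$ as $X$. The strict inequality in the non-exceptional case holds because $c\leq2$, and $c>0$ forces $D\geq6$.

If $D=4$, then $D<N$, so some eigenvalue has several Jordan blocks. Thus $s_\odd\leq2$ and $X$ is exceptional. Moreover $X'\subset\PP^3$ is a connected singular curve, so $T^*X'_\reg$ is affine. By \eqref{eq.trdeg} the transcendence degree is $2n$. \qed

\end{document}
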